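\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Hyperviscosity and Blow-up for the Euler-Monge Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler-Monge equations with hyperviscosity $-(-\Delta)^{m}$, also called the
hyperviscous Burgers equations, are shown to develop singularities in three
dimensions for every sufficiently large $m$. Periodic curl-free solutions blow up in
finite time, on every open set, under a force that is arbitrarily small, smooth in
time, and entire in space. This is impossible for $m=1$, and impossible in one
dimension. With no force at all, there are arbitrarily large steady states in two
dimensions and exponentially growing solutions in three. The singular solution climbs
an infinite ladder of steady states which are joined by exact solutions of the
unforced equation.
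\end{abstract}

When the waves of a nonlinear equation break, the usual remedy is to add dissipation,
and a higher power of the Laplacian is usually regarded as a stronger remedy. For the
Euler-Monge (E-M) equations $\partial_{t}\mathbf{u}=(\mathbf{u}\cdot\nabla)\mathbf{u}$
on the torus $\mathbb{T}^{d}=(\mathbb{R}/2\pi\mathbb{Z})^{d}$ this leads to
\begin{equation}
\partial_{t}\mathbf{u}=(\mathbf{u}\cdot\nabla)\mathbf{u}-\mathcal{D}\mathbf{u}
+\mathbf{f},\qquad \mathcal{D}\equiv(-\Delta)^{m}-\kappa\Delta . \label{EM}
\end{equation}
Replacing $\mathbf{u},\mathbf{f}$ by $-\mathbf{u},-\mathbf{f}$ gives the customary form
of the hyperviscous Burgers equation. We allow real $m$ and either sign of $\kappa$.
Negative $\kappa$ gives equations of Kuramoto-Sivashinsky type.

Curtright and Fairlie \cite{CF} linearized the E-M equations in every dimension by
doubling the spatial coordinates. They left open the higher-order extensions, both
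dispersive and diffusive, and suggested that similar structures should be present
quite generally. Two diffusive cases are certainly tame. For $m=1$, $\kappa\geq0$ the
Cole-Hopf map \cite{ColeHopf} linearizes the unforced curl-free flows, and the maximum
principle gives global regularity for all flows and all smooth forces \cite{KL,PR}.
For $d=1$ the nonlinear term drops out of the energy balance, and global regularity
follows for every $m\geq1$. When $m>1$ and $d>1$ both arguments fail, and it is not
even clear that solutions continue to exist. Larios and Titi \cite{LT} raised this
problem for $m=2$ under the heading ``Is hyper-viscosity stabilizing?'', and Larios
and Martinez \cite{LM} state it for every $m>1$.

In this paper we show that hyperviscosity of high order is destabilizing. There is a
number $m_{0}$ such that, for all $m\geq m_{0}$ and all $\kappa$, equation (\ref{EM})
on $\mathbb{T}^{3}$ has a curl-free solution which is smooth for $t<T$ and has size
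$(T-t)^{1-2m}$ as $t\rightarrow T$. The force is smooth for all time, entire in space,
and as small as we please. Thus no a priori estimate that tolerates a smooth force can
hold. For $\mathbf{f}=0$ we show that there is no bounded absorbing set when $d\geq2$,
that some solutions are unbounded when $d\geq3$, and that the Cole-Hopf map has no
analogue. We do not compute $m_{0}$, we do not reach $m=2$, and we do not obtain
finite-time blow-up without a force.

Blow-up for equations of Kuramoto-Sivashinsky type is known under certain nonstandard
boundary conditions; see \cite{GMP,LT}. We know of no published example for real
periodic solutions of (\ref{EM}) with $d\leq3$. Singularities driven by a smooth force
have recently been constructed for the Navier-Stokes equations \cite{OpenAI,LeiRen},
following work on weaker dissipation with less regular forces \cite{CMZ}, and also for
a shell model \cite{Palasek}. Those mechanisms are different from ours. In particular,
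solutions with the structure of \cite{OpenAI} cannot be singular if the force is
analytic in space \cite{CIV}.

Several ideas used below are borrowed. Ghisi and Gobbino \cite{GG1,GG2} obtain forced
blow-up for Kirchhoff equations by gluing rescaled copies of a heteroclinic
connection, and our gluing follows theirs. Chains of such connections also drive the
Schr\"{o}dinger cascade of \cite{CKSTT}. Frisch et al.\ \cite{Frisch} observed that
hyperviscosity of high order acts like a Galerkin truncation. The low-mode feedback
with which we make the force entire is the ``nudging'' of \cite{AOT}. Our main task is
to find steady states of (\ref{EM}), and a connection from each one to another of
\emph{higher} wavenumber.

The mechanism is as follows. Take a potential $\cos ax_{1}\sin bx_{2}$, with $b$
slightly larger than $a$. It generates the waves $\cos2ax_{1}$ and $\cos2bx_{2}$. The
first wave amplifies the pattern and the second damps it. Hyperviscosity makes the
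second wave weaker, so there is a net gain, which can balance the dissipation. The
second wave also amplifies the pattern $\cos bx_{2}\sin cx_{3}$, which uses the spare
dimension. This pattern takes over, and it leaves the $x_{1}$ direction free for the
next step.

We first establish one step in three Lemmas. We then give the
Theorems,\footnote{As in \cite{CF}, the label ``$k$ in $d$'' refers to $k$ field
components depending on $d$ spatial coordinates.} beginning with the simplest. The
step is governed by the planar system $\dot{w}=F(w)$, where
\[
F(w)\equiv\Big(w_{1}\big(\tfrac12w_{1}^{2}-w_{2}^{2}-1\big),\;
w_{2}\big(w_{1}^{2}+\tfrac13w_{2}^{2}-\tfrac32\big)\Big).
\]
It has the equilibria $w^{-}=(\sqrt2,0)$ and $w^{+}=(0,3/\sqrt2)$, at which
\[
DF(w^{-})=\mathrm{diag}(2,\tfrac12),\qquad DF(w^{+})=\mathrm{diag}(-\tfrac{11}2,3).
\]

\paragraph{Lemma I:}
There is an orbit $\gamma(\tau)$ in the open first quadrant with
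$|\gamma(\tau)-w^{\pm}|\leq Ce^{-|\tau|/3}$ for $\pm\tau\geq0$. If $\gamma_{*}$ is
$w^{-}$, $w^{+}$ or $\gamma$, there is a linear operator $\mathcal{K}$ on bounded
continuous functions such that $v=\mathcal{K}h$ solves
$\dot{v}=DF(\gamma_{*})v+h$ and
\begin{equation}
|\mathcal{K}h(\tau)|\leq C\int_{-\infty}^{\infty}e^{-|\tau-\tau'|/3}\,|h(\tau')|\,d\tau'.
\label{K}
\end{equation}
Bounded solutions of $\dot{v}=DF(\gamma_{*})v$ vanish if $\gamma_{*}=w^{\pm}$, and obey
$|v(\tau)|\leq Ce^{-|\tau|/3}\sup|v|$ if $\gamma_{*}=\gamma$.

\paragraph{Proof of I:}
Let $\gamma$ be the branch of the stable manifold of the saddle $w^{+}$ on which
$w_{1}>0$. The axes are invariant, so $\gamma$ stays in the open quadrant. In reversed
time, $X=w_{1}^{2}$ and $Y=w_{2}^{2}$ satisfy
\[
X'=X(2+2Y-X),\qquad Y'=Y(3-2X-\tfrac23Y).
\]
The second equation bounds $Y$, and the first then bounds $X$. Since $X'\geq X(2-X)$ we
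have $\liminf X\geq2$. Hence $Y\rightarrow0$, and therefore $X\rightarrow2$. The rates
of convergence follow from the eigenvalues above.

For $\gamma_{*}=w^{\pm}$ the remaining claims are elementary. For $\gamma_{*}=\gamma$,
the coefficient matrix converges to a hyperbolic matrix at each end. The linear
equation therefore has an exponential dichotomy with exponent $1/3$ on each half-line
\cite[Lecture 4]{Coppel}. On $[0,\infty)$ let $\mathcal{K}h$ be given by the Green's
function of the dichotomy, and continue this solution to $\tau<0$. Because $w^{-}$ is a
source, the backward propagator from $\tau'$ to $\tau\leq\tau'\leq0$ has norm at most
$Ce^{-|\tau-\tau'|/3}$. This gives (\ref{K}). The same two dichotomies give the decay
of bounded homogeneous solutions. \ $\blacksquare$

\medskip
We now return to (\ref{EM}). For $\mathbf{u}=\nabla\phi$ and $\mathbf{f}=\nabla g$ it
reads
\begin{equation}
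\partial_{t}\phi+\mathcal{D}\phi-\tfrac12|\nabla\phi|^{2}=g. \label{HJ}
\end{equation}
Spatial means are discarded from all potentials and from their equations. We use the
norms $\|\phi\|_{s}=\sum_{k\neq0}|k|^{s}|\hat{\phi}(k)|$, $s\geq0$.

Set $r=3/2$. For a small $\varepsilon>0$, call the wavenumbers $0<a<b<c$
\emph{admissible} if
\[
m\geq1/\varepsilon,\qquad|(b/a)^{2m}-r|\leq\varepsilon,\qquad
|(c/b)^{2m}-r|\leq\varepsilon,\qquad|\kappa|\leq\varepsilon a^{2m-2}.
\]
We write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly over
admissible $m,\kappa,a,b,c$. Until the proof of Theorem 3 in 3, a constant $C$ without
subscripts is absolute. With $g=0$, the substitution
\begin{equation}
\phi=\mu a^{-2}\,\psi(\theta,\tau),\qquad\theta=(ax_{1},bx_{2},cx_{3}),\qquad
\tau=\mu t,\qquad\mu=(2ab)^{m} \label{scale}
\end{equation}
turns (\ref{HJ}) into an equation on $\mathbb{T}^{3}$,
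\begin{equation}
\partial_{\tau}\psi=-\ell\psi+Q(\psi,\psi),\qquad
Q(\psi,\psi')\equiv\tfrac12\sum_{j=1}^{3}\beta_{j}\,\partial_{j}\psi\,\partial_{j}\psi'.
\label{psi}
\end{equation}
Here $\beta=(1,b^{2}/a^{2},c^{2}/a^{2})$, and $\ell$ is the Fourier multiplier
$\ell(k)=\mu^{-1}(|\xi|^{2m}+\kappa|\xi|^{2})$ with $\xi=(ak_{1},bk_{2},ck_{3})$.
Admissibility gives
\begin{equation}
\begin{gathered}
\beta_{j+1}-\beta_{j}=\frac{\log r+o(1)}{m},\qquad
\ell(1,1,0)=1+o(1),\qquad\ell(0,1,1)=r+o(1),\\
2^{-m}\big(\ell(2,0,0),\,\ell(0,2,0),\,\ell(0,0,2)\big)
=\big(r^{-1/2},r^{1/2},r^{3/2}\big)+o(1),\\
\tfrac12\big(|k|^{2}/2\big)^{m}\leq\ell(k)\leq C_{m}|k|^{2m}.
\end{gathered}
\label{ell}
\end{equation}

Equation (\ref{psi}) is invariant under the four maps that send $\theta$ to
\[
(-\theta_{1},\theta_{2},\theta_{3}),\quad(\theta_{1}+\pi,-\theta_{2},\theta_{3}),\quad
(\theta_{1},\theta_{2},\pi-\theta_{3}),\quad
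(\theta_{1}+\pi,\theta_{2}+\pi,\theta_{3}+\pi).
\]
Let $\mathcal{A}^{s}$ consist of the real functions of mean zero with
$\|\psi\|_{s}<\infty$ that are invariant under all four. The last map forces $|k|^{2}$
to be even. Let $\Pi_{2}$, $\Pi_{4}$, $\Pi_{6}$ project on $|k|^{2}=2$, $|k|^{2}=4$,
$|k|^{2}\geq6$, respectively. The ranges of $\Pi_{2}$ and $\Pi_{4}$ are spanned by
\[
e_{1}=\cos\theta_{1}\sin\theta_{2},\quad e_{2}=\cos\theta_{2}\sin\theta_{3}
\qquad\text{and}\qquad E_{j}=\cos2\theta_{j}\quad(j=1,2,3).
\]
The modes $(\pm1,0,\pm1)$ are excluded by the second map. For $j=1,2$, direct
calculation gives
\begin{equation}
\begin{aligned}
Q(e_{j},e_{j})&=\tfrac18(\beta_{j+1}-\beta_{j})(E_{j}+E_{j+1})
+\tfrac18(\beta_{j+1}+\beta_{j})E_{j}E_{j+1},\\
2Q(e_{1},e_{2})&=-\tfrac12\beta_{2}\cos\theta_{1}\sin2\theta_{2}\sin\theta_{3},\\
2Q(e_{j},E_{j})&=\beta_{j}\,(e_{j}-\cos3\theta_{j}\sin\theta_{j+1}),\\
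2Q(e_{j},E_{j+1})&=-\beta_{j+1}\,(e_{j}+\cos\theta_{j}\sin3\theta_{j+1}),
\end{aligned}
\label{table}
\end{equation}
and $Q(e_{1},E_{3})=Q(e_{2},E_{1})=0$. Also
$\|Q(\psi,\psi')\|_{0}\leq C\|\psi\|_{1}\|\psi'\|_{1}$.

We introduce \emph{coordinates} $w\in\mathbb{R}^{2}$ and
$z\in(1-\Pi_{2})\mathcal{A}^{1}$ by
\[
\psi=\Lambda\,w\cdot e+p(w)+z,\qquad
p(w)\equiv\Lambda^{2}\ell^{-1}\Pi_{4}Q(w\cdot e,w\cdot e),\qquad
\Lambda^{2}\equiv\frac{8\sqrt{r}}{\log r}\,m\,2^{m}.
\]
By (\ref{ell}) and (\ref{table}), up to $o(1)$ errors in the coefficients,
\begin{equation}
p(w)=\tfrac32w_{1}^{2}\,E_{1}+(w_{1}^{2}+w_{2}^{2})\,E_{2}+\tfrac23w_{2}^{2}\,E_{3}.
\label{p}
\end{equation}

\paragraph{Lemma II:}
There is an absolute $\rho>0$ such that, for small $\varepsilon$ and every admissible
triple, equation (\ref{psi}) has smooth steady solutions
$\psi^{-}(\theta_{1},\theta_{2})$ and $\psi^{+}(\theta_{2},\theta_{3})$, and a smooth
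solution $\psi$ defined for all real $\tau$, with values in $\mathcal{A}^{1}$ and the
following properties.
\begin{itemize}
\item[(i)] The coordinates of $\psi^{\pm}$ are $(w^{\pm},0)+o(1)$. No other steady
solution has coordinates within distance $\rho$ of $(w^{\pm},0)$, in a fixed norm
equivalent to $|w|+\|z\|_{1}$.
\item[(ii)] The coordinates of $\psi(\tau)$ are $(\gamma(\tau),0)+o(1)$, uniformly in
$\tau$.
\item[(iii)] For all $j$ and $s$, $\|\psi^{\pm}\|_{s}\leq C_{s,m}$ and
$\|\partial_{\tau}^{j}(\psi-\psi^{\pm})\|_{s}\leq C_{j,s,m}\,e^{-|\tau|/8}$ for
$\pm\tau\geq0$.
\end{itemize}

\paragraph{Proof of II:}
\emph{The equation in coordinates.} Put $y=p(w)+z$, and identify the range of $\Pi_{2}$
with $\mathbb{R}^{2}$. By (\ref{table}), $\Pi_{2}Q(w\cdot e,w\cdot e)=0$. Hence
\[
\dot{w}=-\ell w+2\Pi_{2}Q(w\cdot e,p(w))+2\Pi_{2}Q(w\cdot e,z)
+\Lambda^{-1}\Pi_{2}Q(y,y).
\]
If $p=\sum p_{j}E_{j}$, the first two terms have components
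\[
w_{1}\big(\beta_{1}p_{1}-\beta_{2}p_{2}-\ell(1,1,0)\big),\qquad
w_{2}\big(\beta_{2}p_{2}-\beta_{3}p_{3}-\ell(0,1,1)\big).
\]
By (\ref{ell}) and (\ref{p}) these agree with $F(w)$, up to $o(1)$ errors in the
coefficients. So (\ref{psi}) is equivalent to
\begin{equation}
\dot{w}=F(w)+G(w,z),\qquad\dot{z}=-\ell z+H(w,z), \label{sys}
\end{equation}
where
\[
\Pi_{4}H=\Pi_{4}\big[2\Lambda Q(w\cdot e,y)+Q(y,y)\big]-Dp(w)(F+G),\qquad
\Pi_{6}H=\Pi_{6}Q(\psi,\psi).
\]
On the set $|w|\leq1+\sup|\gamma|$, $\|z\|_{1}\leq1$, we have two facts. First, $G$
differs from the bounded bilinear map $2\Pi_{2}Q(w\cdot e,z)$ by $o(1)$ in $C^{1}$.
Second, as maps into $\mathcal{A}^{0}$, $\Pi_{4}H$ and $\Pi_{6}H$ have $C^{1}$ norms at
most $C\Lambda$ and $C\Lambda^{2}$.

These large factors are beaten by the dissipation. For $j=4,6$ put
$\nu_{j}=(j/2)^{m}$. By (\ref{ell}), $\ell(k)\geq\nu_{j}|k|^{2}/2j$ on the range of
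$\Pi_{j}$, so
\[
\|e^{-\tau\ell}\Pi_{j}h\|_{1}\leq C(\nu_{j}\tau)^{-1/2}e^{-\nu_{j}\tau/4}\|h\|_{0}
\qquad(\tau>0).
\]
Let $\mathcal{J}h(\tau)=\int_{-\infty}^{\tau}e^{-(\tau-\tau')\ell}h(\tau')\,d\tau'$.
Then $\mathcal{J}\Pi_{j}$ maps $\mathcal{A}^{0}$-valued functions to
$\mathcal{A}^{1}$-valued functions with norm at most $C/\nu_{j}$. This holds for the
supremum norm in $\tau$, and also for the supremum norm with weight $e^{|\tau|/4}$. The
essential point is that
\begin{equation}
\Lambda/\nu_{4}+\Lambda^{2}/\nu_{6}\leq C\big(\sqrt{m}\,2^{-m/2}+m\,(2/3)^{m}\big)=o(1).
\label{small}
\end{equation}

\emph{A contraction.} Let $\gamma_{*}$ be $w^{-}$, $w^{+}$ or $\gamma$, and write
$w=\gamma_{*}+v$. On bounded continuous functions $(v,z)$ of $\tau$, define
\begin{gather*}
\mathcal{T}(v,z)=\big(\mathcal{K}\mathcal{N},\;\mathcal{J}H(w,z)\big),\\
\mathcal{N}\equiv F(\gamma_{*}+v)-F(\gamma_{*})-DF(\gamma_{*})v+G(w,z).
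\end{gather*}
Fixed points of $\mathcal{T}$ solve (\ref{sys}). Use the norm
$\sup|v|+N\sup\|z\|_{1}$, with $N\geq1$, and work in the closed ball of radius
$\rho\leq1$. For two elements of the ball we have, at each $\tau$,
\[
|\mathcal{N}-\mathcal{N}'|\leq(C\rho+o(1))\,|v-v'|+C\|z-z'\|_{1}.
\]
Choose $N$ large, then $\rho$ small, and then $\varepsilon$ small. By (\ref{K}) and
(\ref{small}), $\mathcal{T}$ has Lipschitz constant at most $1/2$ on the ball. The same
is true when differences are measured with the weight $e^{|\tau|/4}$. Since
$\mathcal{T}(0,0)=o(1)$, there is a unique fixed point in the ball, and its norm is
$o(1)$. For $\gamma_{*}=\gamma$ this defines $\psi$ and proves (ii).

For $\gamma_{*}=w^{\pm}$, the map $\mathcal{T}$ commutes with translations of $\tau$.
Its fixed point $(v^{\pm},z^{\pm})$ is therefore constant, and this defines
$\psi^{\pm}$. Every steady solution in the ball is a fixed point, which proves (i).
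When $\gamma_{*}=w^{-}$, $\mathcal{T}$ preserves the conditions $v_{2}=0$,
$\partial_{3}z=0$, because $DF(w^{-})$ is diagonal and (\ref{psi}) preserves
independence of $\theta_{3}$. So $\psi^{-}$ is independent of $\theta_{3}$. In the same
way $\psi^{+}$ is independent of $\theta_{1}$.

\emph{Convergence.} Take $\gamma_{*}=\gamma$ and a smooth monotone $\chi(\tau)$, equal
to $0$ for $\tau\leq-1$ and to $1$ for $\tau\geq1$. The pair
$(\bar{v},\bar{z})=(1-\chi)(v^{-},z^{-})+\chi\,(v^{+},z^{+})$ lies in the ball. Its
residuals are
\begin{align*}
R_{1}&=F(\gamma+\bar{v})-F(\gamma)+G(\gamma+\bar{v},\bar{z})-\partial_{\tau}\bar{v},\\
R_{2}&=H(\gamma+\bar{v},\bar{z})-\partial_{\tau}\bar{z}-\ell\bar{z}.
\end{align*}
Here $\ell z^{\pm}=H(w^{\pm}+v^{\pm},z^{\pm})$ is bounded in $\mathcal{A}^{0}$. For
$\pm\tau\geq1$ both residuals would vanish if $\gamma$ were replaced by $w^{\pm}$.
Hence $|R_{1}|+\|R_{2}\|_{0}\leq C_{m}e^{-|\tau|/3}$. Moreover
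\[
\mathcal{T}(\bar{v},\bar{z})-(\bar{v},\bar{z})=(\mathcal{K}R_{1}+v_{0},\;\mathcal{J}R_{2}),
\qquad
v_{0}=\mathcal{K}\big(\partial_{\tau}\bar{v}-DF(\gamma)\bar{v}\big)-\bar{v}.
\]
The function $v_{0}$ is a bounded homogeneous solution, so it decays by Lemma I. This
difference therefore has weighted norm at most $C_{m}$. Iterating $\mathcal{T}$ from
$(\bar{v},\bar{z})$, we find that the fixed point lies within weighted distance
$2C_{m}$ of $(\bar{v},\bar{z})$. Thus
$\|\psi-\psi^{\pm}\|_{1}\leq C_{m}e^{-|\tau|/4}$ for $\pm\tau\geq0$.

\emph{Smoothness.} Each Fourier coefficient of $\psi$ is bounded on $\mathbb{R}$, so
$\psi=\mathcal{J}Q(\psi,\psi)$. On our spaces $\ell(k)\geq|k|^{2}/4\geq1/2$, which gives
\[
\|e^{-\tau\ell}h\|_{s+3/2}\leq C\tau^{-3/4}e^{-\tau/4}\|h\|_{s}.
\]
Hence $\sup\|\psi\|_{s+3/2}\leq C_{s}\sup\|\psi\|_{s+1}^{2}$. By induction every norm of
$\psi$ is bounded by some $C_{s,m}$, and likewise for $\psi^{\pm}$. The inequality
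$\|h\|_{s}^{2}\leq\|h\|_{1}\|h\|_{2s-1}$ now gives (iii) for $j=0$. The time derivatives
follow from (\ref{psi}) and the upper bound in (\ref{ell}). \ $\blacksquare$

\medskip
Undoing (\ref{scale}), we obtain two steady solutions of (\ref{HJ}) with $g=0$,
\[
\Phi_{abc}^{-}(x_{1},x_{2})=\mu a^{-2}\psi^{-}(ax_{1},bx_{2}),\qquad
\Phi_{abc}^{+}(x_{2},x_{3})=\mu a^{-2}\psi^{+}(bx_{2},cx_{3}).
\]
The end of one step is exactly the beginning of the next.

\paragraph{Lemma III:}
If $\varepsilon$ is small, and $(a,b,c)$ and $(b,c,c')$ are both admissible, then
$\Phi_{abc}^{+}=\Phi_{bcc'}^{-}$ as functions of two variables.

\paragraph{Proof of III:}
In the scaling (\ref{scale}) of the second triple, $\Phi_{abc}^{+}$ becomes the steady
solution
\[
\tilde{\psi}(\theta_{1},\theta_{2})=\alpha\,\psi^{+}(\theta_{1},\theta_{2}),\qquad
\alpha=(a/c)^{m}(b/a)^{2}=\tfrac23+o(1).
\]
It is invariant under $\theta_{1}\mapsto-\theta_{1}$, under
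$\theta_{2}\mapsto\pi-\theta_{2}$, and under translation by $(\pi,\pi)$. It therefore
belongs to $\mathcal{A}^{1}$. The factor $\Lambda$ is the same for both triples, so the
$w$-coordinate of $\tilde{\psi}$ is $(\alpha\cdot3/\sqrt2,0)+o(1)=w^{-}+o(1)$. By
(\ref{p}), the remaining part of $\tilde{\psi}$ is
\[
\alpha\big(\tfrac92E_{1}+3E_{2}\big)+o(1)=3E_{1}+2E_{2}+o(1)=p(w^{-})+o(1).
\]
So its $z$-coordinate is $o(1)$, and Lemma II(i) identifies it. \ $\blacksquare$

\medskip
Fix $\varepsilon\leq1/3$ small enough for these Lemmas and for the proof of Theorem 3
in 2, and put $m_{0}=1/\varepsilon$. \emph{In all the statements that follow,
$m\geq m_{0}$ and $\kappa$ is any real number.} Our ladder of wavenumbers is
\begin{equation}
a_{n}=\lceil Mq^{n}\rceil,\qquad q=r^{1/2m},\qquad n=0,1,2,\ldots \label{ladder}
\end{equation}
If $M$ is large, depending on $m$ and $\kappa$, then every triple
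$(a_{n},a_{n+1},a_{n+2})$ is admissible. The $a_{n}$ are integers, so the solutions
constructed above are $2\pi$-periodic in $\mathbf{x}$.

\paragraph{Theorem 2 in 2:}
Equation (\ref{EM}) with $\mathbf{f}=0$ has smooth curl-free steady solutions on
$\mathbb{T}^{2}$, of mean zero and of arbitrarily large $L^{1}$ norm. In particular it
has no bounded absorbing set, even among curl-free fields of mean zero.

\paragraph{Proof of 2 in 2:}
Take $\mathbf{u}=\nabla\Phi_{abc}^{-}$ with $(a,b,c)=(a_{n},a_{n+1},a_{n+2})$. By Lemma
II(i), its Fourier coefficient at $(a,b)$ has modulus at least
$\mu\Lambda/4a\geq a^{2m-1}$. Let $n\rightarrow\infty$. \ $\blacksquare$

\paragraph{Corollary 2 in 2:}
Let $\kappa\geq0$, $d\geq2$ and $\mathbf{f}=0$. There is no homeomorphism $\Psi$, from
the smooth gradient fields on $\mathbb{T}^{d}$ onto a convex subset of a topological
vector space, such that $\Psi(\mathbf{u}(t))=L_{t}\Psi(\mathbf{u}(0))$ for all solutions
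and some linear semigroup $L_{t}$.

Indeed, such a map would carry the steady states onto the fixed points of $L_{t}$ in a
convex set. The steady states would then form a connected set. But the energy identity
and the Poincar\'{e} inequality show that a steady state obeys
$\|\nabla\mathbf{u}\|_{L^{2}}^{2}\leq\|\mathbf{u}\|_{L^{\infty}}\|\nabla\mathbf{u}\|_{L^{2}}^{2}$.
So $0$ is isolated among the steady states, and by the Theorem it is not the only one.
\ $\blacksquare$

\medskip
For ordinary viscosity the Cole-Hopf transformation is such a homeomorphism, onto the
positive densities of unit mass. The Corollary does not rule out embeddings with a
curved image, like those of \cite{CF}. If we now add a third component, and with it
some vorticity, a single unforced solution can be unbounded.

\paragraph{Theorem 3 in 2:}
For arbitrarily large $\sigma$, equation (\ref{EM}) with $\mathbf{f}=0$ has a smooth
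solution on $\mathbb{T}^{3}$ of the form
\[
\mathbf{u}=\big(\partial_{1}\Phi,\;\partial_{2}\Phi,\;e^{\sigma t}\eta\big),
\]
where $\Phi$ and $\eta$ depend only on $(x_{1},x_{2})$ and $\eta$ is not constant.

\paragraph{Proof of 3 in 2:}
Take $\Phi=\Phi_{abc}^{-}$ as in the previous proof. Linearize (\ref{sys}) at
$\psi^{-}$, within the functions independent of $\theta_{3}$. An eigenvector
$(1,\zeta)$ in the variables $(w_{1},z)$, with eigenvalue $\sigma_{0}$, must satisfy
\[
(\sigma_{0}+\ell)\zeta=\partial_{w_{1}}H+D_{z}H\,\zeta,\qquad
\sigma_{0}=\partial_{w_{1}}(F_{1}+G_{1})+D_{z}G_{1}\,\zeta.
\]
For $1\leq\sigma_{0}\leq3$ and $j=4,6$, the operator $(\sigma_{0}+\ell)^{-1}\Pi_{j}$ maps
$\mathcal{A}^{0}$ to $\mathcal{A}^{1}$ with norm at most $C/\nu_{j}$. By (\ref{small}),
the first equation has a unique solution $\zeta=o(1)$, which is continuous in
$\sigma_{0}$. The right side of the second equation is then $2+o(1)$, so that equation
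has a root $\sigma_{0}\in(1,3)$.

The function $\eta_{0}=\Lambda e_{1}+\partial_{w_{1}}p+\zeta$ solves
$(\sigma_{0}+\ell)\eta_{0}=2Q(\psi^{-},\eta_{0})$, and is therefore smooth. In the
original variables, with $\sigma=\mu\sigma_{0}$, this says that
$\sigma\eta_{0}+\mathcal{D}\eta_{0}-\nabla\Phi\cdot\nabla\eta_{0}$ is a constant. Adding
a suitable constant to $\eta_{0}$ gives a solution $\eta$ of
$\sigma\eta+\mathcal{D}\eta=\nabla\Phi\cdot\nabla\eta$. This is the third component of
(\ref{EM}). The first two components are unaffected, since nothing depends on $x_{3}$.
Finally, $\sigma\geq\mu\rightarrow\infty$ along the ladder. \ $\blacksquare$

\medskip
We come to the main result. At wavenumber $a$ the natural time scale is $a^{-2m}$.
Allowing each step a time of order $1/a$ therefore makes it exponentially close to
complete, while the whole ladder is still climbed in finite time.

\paragraph{Theorem 3 in 3:}
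Let $T>0$, $\delta>0$ and $J\in\mathbb{N}$. There are gradient fields
$\mathbf{u}\in C^{\infty}(\mathbb{T}^{3}\times[0,T))$ and
$\mathbf{f}\in C^{\infty}(\mathbb{T}^{3}\times\mathbb{R})$ that satisfy (\ref{EM}) for
$0\leq t<T$ and have the following properties.
\begin{itemize}
\item[(a)] The initial field is a steady solution of the unforced equation. The force
vanishes for $t\notin(0,T)$, and at each time it is a trigonometric polynomial.
\item[(b)] The quantity
$\sup_{t}\sum_{\xi}e^{|\xi|^{2}}|\partial_{t}^{j}\hat{\mathbf{f}}(\xi,t)|$ is finite for
every $j$, and is less than $\delta$ for $j\leq J$.
\item[(c)] The function $(T-t)^{2m-1}\|\mathbf{u}(t)\|_{L^{\infty}}$ is bounded, and for
every ball $B$
\[
\liminf_{t\rightarrow T}\;(T-t)^{2m-1}\int_{B}|\mathbf{u}(\mathbf{x},t)|\,d\mathbf{x}>0.
\]
\end{itemize}

\paragraph{Proof of 3 in 3:}
Constants $C$ may now depend on $m$, $\kappa$, $T$ and the number of derivatives being
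estimated. They do not depend on $n$ or on the large parameter $M$ of (\ref{ladder}).

\emph{Joining the steps.} Read the indices of $x_{1},x_{2},x_{3}$ modulo $3$. Let
$\Gamma_{n}(\mathbf{x},t)$ be the solution of Lemma II, in the original variables, for
the triple $(a_{n},a_{n+1},a_{n+2})$ and the coordinates $(x_{n},x_{n+1},x_{n+2})$. It
solves (\ref{HJ}) with $g=0$. Call its limit as $t\rightarrow-\infty$ $S_{n}$. By Lemma
III, its limit as $t\rightarrow+\infty$ is $S_{n+1}$. Put
\[
t_{n}=T(1-q^{-n}),\qquad\lambda(t)=\frac{MT}{T-t}\geq M.
\]
On $I_{n}=[t_{n},t_{n+1}]$ the ratio $\lambda/a_{n}$ lies between $1/2$ and $2$, and
$|I_{n}|\geq1/Ca_{n}$.

Fix $\chi\in C_{c}^{\infty}(0,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[1/3,2/3]$. Let
$\chi_{n}(t)=\chi((t-t_{n})/|I_{n}|)$, and let $t_{n}'$ be the midpoint of $I_{n}$. On
$I_{n}$ define
\[
\bar{\phi}=S+\chi_{n}V,\qquad V=\Gamma_{n}(\mathbf{x},t-t_{n}')-S,
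\]
where $S=S_{n}$ for $t\leq t_{n}'$ and $S=S_{n+1}$ for $t>t_{n}'$. On the middle third
of $I_{n}$ the function $\bar{\phi}$ is the translated $\Gamma_{n}$, and near $t_{n}$ it
is $S_{n}$. So it is smooth for $0\leq t<T$. It satisfies (\ref{HJ}) with the force
\[
\bar{g}=\dot{\chi}_{n}V+\tfrac12\chi_{n}(1-\chi_{n})|\nabla V|^{2}.
\]
This vanishes unless $|t-t_{n}'|\geq|I_{n}|/6$. At such times the scaled time in Lemma
II(iii) satisfies $|\tau|\geq\lambda^{2m-1}/C$. Since $2m-1\geq5$, that Lemma gives, for
all $j$ and $s$,
\begin{equation}
\|\bar{\phi}\|_{1}\leq C_{0}\lambda^{2m-1},\qquad
\|\partial_{t}^{j}\bar{\phi}\|_{s}\leq C\lambda^{C},\qquad
\|\partial_{t}^{j}\bar{g}\|_{s}\leq Ce^{-\lambda^{4}}. \label{glued}
\end{equation}

For a lower bound, note that $w_{1}+w_{2}$ has a positive minimum on the closure of the
orbit $\gamma$. The $w$-coordinate of $\bar{\phi}$ is a convex combination of points
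within $o(1)$ of that closure, so $w_{1}+w_{2}\geq1/C$ throughout $I_{n}$. Hence
$\nabla\bar{\phi}$ has a Fourier coefficient of modulus at least $\lambda^{2m-1}/C$, and
its $L^{1}$ norm obeys the same bound. On $I_{n}$, $\bar{\phi}$ has a period at most
$2\pi/a_{n}$ in each coordinate. For large $n$, any given ball therefore carries a fixed
fraction of this norm. Thus $\nabla\bar{\phi}$ satisfies (c), and its force
$\nabla\bar{g}$ already extends smoothly by zero beyond $T$.

\emph{Making the force entire.} Choose $K\geq1$ with $K^{2m-1}\geq16C_{0}$, and put
$\omega(t)=K\lambda(t)$. Let $\mathcal{R}(t)$ be the Fourier multiplier
$\varrho(|\xi|/\omega)$. Here $\varrho$ is smooth, $0\leq\varrho\leq1$, $\varrho=1$ on
$[0,1]$ and $\varrho=0$ on $[2,\infty)$. Let $h$ be the local smooth solution of the
semilinear parabolic problem
\begin{equation}
\partial_{t}h+(\mathcal{D}+\omega^{2m}\mathcal{R})h
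=\nabla\bar{\phi}\cdot\nabla h+\tfrac12|\nabla h|^{2}-(1-\mathcal{R})\bar{g},
\qquad h(0)=0. \label{h}
\end{equation}
Then $\phi=\bar{\phi}+h$ solves (\ref{HJ}) with
\[
g=\mathcal{R}\,(\bar{g}-\omega^{2m}h),
\]
whose spectrum lies in $|\xi|\leq2\omega$.

For large $M$ the symbol of $\mathcal{D}+\omega^{2m}\mathcal{R}$ is at least
$\frac14(|\xi|^{2m}+\omega^{2m})$. Summing over Fourier modes gives
\begin{equation}
\frac{d}{dt}\|h\|_{s}+\tfrac14\big(\|h\|_{s+2m}+\omega^{2m}\|h\|_{s}\big)
\leq\|\nabla\bar{\phi}\cdot\nabla h\|_{s}+\tfrac12\big\||\nabla h|^{2}\big\|_{s}
+\|\bar{g}\|_{s}. \label{hs}
\end{equation}
First take $s=0$. Since $\omega^{2m-1}|\xi|\leq|\xi|^{2m}+\omega^{2m}$, the first term on
the right is at most
\[
C_{0}\lambda^{2m-1}\|h\|_{1}\leq\tfrac1{16}\big(\|h\|_{2m}+\omega^{2m}\|h\|_{0}\big).
\]
The second is at most $\frac12\|h\|_{0}\|h\|_{2}$, which is at most
$\frac1{16}\|h\|_{2m}$ as long as $\|h\|_{0}\leq1/8$. During that time
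\[
\frac{d}{dt}\|h\|_{0}+\tfrac18\omega^{2m}\|h\|_{0}\leq Ce^{-\lambda^{4}}.
\]
Now $\dot{\lambda}=\lambda^{2}/MT$, and for large $M$ we have
$\frac18\omega^{2m}-4\lambda^{5}/MT\geq1$. So $Ce^{-\lambda^{4}}$ is a supersolution, and
$\|h\|_{0}\leq Ce^{-\lambda^{4}}$. This is less than $1/8$ for large $M$, so the bound
holds for as long as $h$ exists.

For $s>0$, use (\ref{glued}) together with
$\||\nabla h|^{2}\|_{s}\leq C\|h\|_{0}\|h\|_{s+2}$. The first two terms on the right of
(\ref{hs}) are then at most
\[
C\lambda^{C}\|h\|_{s+2}\leq\tfrac14\|h\|_{s+2m}+C'\lambda^{C'}\|h\|_{0},
\]
by interpolation. The same comparison argument gives $\|h\|_{s}\leq Ce^{-\lambda^{3}}$.
Hence $h$ exists and is smooth on all of $[0,T)$. The time derivatives of $\mathcal{R}$
are multipliers bounded by powers of $\lambda$. Differentiating (\ref{h}) repeatedly, we
obtain $\|\partial_{t}^{j}h\|_{s}\leq C\lambda^{C}e^{-\lambda^{3}}$ for all $j$ and $s$.

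Set $\mathbf{u}=\nabla\phi$ and $\mathbf{f}=\nabla g$. The correction $\nabla h$ tends to
zero uniformly, so (c) still holds. Both $\bar{g}$ and $h$ vanish near $t=0$. Because
$g$ has spectrum in $|\xi|\leq2K\lambda$,
\[
\sum_{\xi}e^{|\xi|^{2}}|\partial_{t}^{j}\hat{\mathbf{f}}(\xi,t)|
\leq C\lambda^{C}e^{4K^{2}\lambda^{2}-\lambda^{3}}\leq Ce^{-\lambda}.
\]
The right side tends to zero as $t\rightarrow T$, and is at most $Ce^{-M}$. Extending
$\mathbf{f}$ by zero and taking $M$ large proves (a) and (b). \ $\blacksquare$

\medskip
Smooth solutions of (\ref{EM}) are unique, by the energy estimate for the difference of
two of them. So these data admit no global smooth solution. By (c), this solution is
not even integrable on $B\times(0,T)$, for any ball $B$, and hence it has no locally
integrable continuation. By (b), the force and all its time derivatives extend to
entire functions on $\mathbb{C}^{3}$, with bounds uniform in time.

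\paragraph{Corollary 3 in 3:}
For every $d\geq3$ there is a curl-free force in
$C_{c}^{\infty}(\mathbb{T}^{d}\times(0,\infty))$ under which the solution of (\ref{EM})
that starts from rest blows up in finite time.

To see this, precede the solution of the Theorem by $\chi(t)\nabla S_{0}$, where $\chi$
rises smoothly from $0$ to $1$, and take the residual as the force during that time.
Then translate in time, and extend trivially in the remaining coordinates.
\ $\blacksquare$

\medskip
The growth in Theorem 3 in 3 is produced by the unforced steps of Lemma II. The force
has two small tasks. It plants the next pattern, and it removes what is left of the
previous one. Our argument cannot dispense with either. A pattern placed in the initial
data would be damped too strongly before its turn came, and the remnants of earlier
steps would spoil the symmetries on which the later steps rely. Whether some other
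solution of the unforced equation blows up in three dimensions remains open. So does
forced blow-up in two dimensions, where the steady states exist but there is no spare
direction for the step. Large $m$ is needed for (\ref{small}) and for the limits in
(\ref{ell}), and nothing here decides the biharmonic case $m=2$.

The E-M equations are linearized by extra dimensions, and their curl-free viscous
version is linearized by the Cole-Hopf map. Their diffusive extensions of high order
are of a different kind. They sustain motion with no force at all, and in three
dimensions an arbitrarily small force can make that motion singular.

\end{document}
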